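\documentclass[a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Hz}{\mathcal{H}^{\infty}_{0}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\TextRe}{Re}
\renewcommand{\Re}{\TextRe}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\begin{document}

\title[A short proof of the harmonic extension theorem]
      {A short proof of the harmonic extension theorem for fractional powers
       in Banach spaces}
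\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 47A60, Secondary 34G10, 44A15}
\keywords{fractional powers, sectorial operator, Dirichlet-to-Neumann operator,
Meijer transform}

\begin{abstract}
Meichsner and Seifert proved that the extension problem for an arbitrary densely
defined sectorial operator $A$ in a Banach space has exactly one bounded
solution, and that its Dirichlet-to-Neumann operator is a multiple of
$A^{\alpha}$, where $0<\Re\alpha<1$. We give a short proof of this theorem.
Uniqueness is obtained by integrating a solution against the decaying scalar
solution of the same equation and applying Liouville's theorem to the result.
\end{abstract}

\maketitle

\section{Introduction}

The theory of fractional powers of operators goes back to Bochner's
subordination \cite{bochner} and to Balakrishnan \cite{balakrishnan}, whose
construction needs only a resolvent bound on the negative half-line. Operators
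with such a bound are called sectorial, and their powers are now usually defined
by the holomorphic functional calculus, see \cite{haase,martinez}.

The harmonic extension approach recovers these powers from a differential
equation. Given a sectorial operator $A$ in a Banach space $X$, a vector
$x\in X$ and $\alpha\in\C$ with $0<\Re\alpha<1$, one looks for a bounded
function $u$ with
\begin{equation}\label{ODE}
 u''(t)+\frac{1-2\alpha}{t}\,u'(t)=Au(t)\quad(t>0),\qquad u(0)=x,
\end{equation}
and expects that
\begin{equation}\label{limit}
 -\lim_{t\to0+}t^{1-2\alpha}u'(t)=c_\alpha A^{\alpha}x,
 \qquad c_\alpha:=\frac{\Gamma(1-\alpha)}{2^{2\alpha-1}\Gamma(\alpha)}.
\end{equation}
The case $\alpha=1/2$ is contained in \cite{balakrishnan}. For the Laplacian the
method is due to Molchanov and Ostrovskii \cite{molchanov} and to Caffarelli and
Silvestre \cite{caffarelli}. It was carried over to selfadjoint operators by
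Stinga and Torrea \cite{stinga}, to generators of integrated semigroups by
Gal\'e, Miana and Stinga \cite{gale}, and to operators given by forms by Arendt,
ter Elst and Warma \cite{arendt}.

The general result is the theorem of Meichsner and Seifert \cite{MS}. It has
three parts. Let $A$ be densely defined and sectorial of angle
$\omega\in[0,\pi)$. First, \eqref{ODE} has a bounded solution for every
$x\in X$, which is holomorphic for $\abs{\arg z}<(\pi-\omega)/2$ and bounded on
each smaller sector. Second, there is no other bounded solution. Third, the limit
in \eqref{limit} exists precisely for $x\in\D(A^\alpha)$, and then \eqref{limit}
holds.

Most of the work in \cite{MS} goes into uniqueness. There, \eqref{ODE} is first
solved with both Dirichlet and Neumann data by inserting $\sqrt A$ into the
exponentially growing Bessel functions $I_{\pm\alpha}$. This produces unbounded
operators whose domains have to be analysed. Uniqueness for this Cauchy problem
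is proved for bounded $A$ by Gr\"onwall's inequality and is transferred to
general $A$ by variation of constants and approximation. Asymptotics of
$I_\alpha$ then turn boundedness of $u$ into a growth bound for an orbit of
$\e^{t\sqrt A}$, and a Liouville argument concludes. Biswas and Stinga
\cite{biswas} rework the Cauchy problem along the same lines for generators of
bounded semigroups, and refer to \cite{MS} for uniqueness of the bounded
solution. Hauer and Lee \cite{hauer} have a different uniqueness proof, which
covers more general equations but requires $A$ to be $m$-accretive. (The problem
is also treated in the thesis \cite{thesis}, which we have not consulted.)

In this note we prove all three parts under the hypotheses of \cite{MS}
(Theorems \ref{thm:existence}, \ref{thm:uniqueness} and \ref{thm:DtN}). Of the
steps just listed, only the Liouville argument remains. Let $p_t(\lambda)$ be the
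decaying solution of \eqref{ODE} with a number $\lambda$ in place of $A$ and with
$x=1$. If $v$ is a bounded solution with $v(0)=0$, smoothed by one resolvent,
then integration by parts shows that
\[
 \widehat v(\lambda):=\int_0^\infty t^{1-2\alpha}p_t(\lambda)v(t)\,\dd t
 \qquad\text{satisfies}\qquad(\lambda-A)\widehat v(\lambda)=y
\]
for a fixed vector $y$. The integral is holomorphic off the negative half-line,
and the resolvent continues it across that half-line. Liouville's theorem now
forces $\widehat v=0$. This argument uses no functional calculus. The other two
parts need only the function $p$, one companion function, and the textbook
calculus.

The ingredients have the following sources. Up to normalisation, $\widehat v$ is
the $K$-transform of Meijer \cite{meijer}, a classical tool for Bessel operators.
Its relation to the resolvent is used by Glushak and Pokruchin \cite{glushak} for
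the Cauchy problem of the abstract Euler--Poisson--Darboux equation. Gluing a
transform to the resolvent and invoking Liouville's theorem is the idea of
\cite[Lemma 6.3.1]{martinez} and \cite[Lemma 5.7]{MS}, where it is applied to
orbits of $\e^{t\sqrt A}$. The simplification offered here is to apply it to the
$K$-transform of the solution itself. The solution operator, the proof of its
strong continuity and the identity behind \eqref{limit} are those of \cite{MS}.
However, we estimate the solution operator by scaling, so that the semigroups
generated by $-\sqrt{A+s}$ and their uniform bounds are not needed. No result of
\cite{MS} is used in the proofs.

Section~\ref{sec:calculus} recalls what we need from the functional calculus, and
Section~\ref{sec:functions} treats the scalar equation. Existence, uniqueness and
the Dirichlet-to-Neumann operator are the subjects of
Sections~\ref{sec:existence}, \ref{sec:uniqueness} and~\ref{sec:DtN}. The last
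section contains an example and the optimal growth condition for uniqueness.

\section{Sectorial operators and their calculus}\label{sec:calculus}

Throughout, $X$ is a complex Banach space and $L(X)$ is the algebra of bounded
operators on it. For $0<\theta\le\pi$ we write
$S_\theta:=\{z\in\C\setminus\{0\}\mid\abs{\arg z}<\theta\}$. Powers of complex
numbers are principal values. The letter $C$ denotes constants which may change
from line to line.

\begin{defi}
A closed operator $A$ in $X$ is \emph{sectorial} if, for some
$\varphi\in(0,\pi)$,
\begin{equation}\label{resolvent}
 \sigma(A)\subseteq\overline{S_\varphi}\qquad\text{and}\qquad
 \sup_{\lambda\in\C\setminus\overline{S_\varphi}}
 \norm{\lambda(\lambda-A)^{-1}}<\infty .
\end{equation}
The infimum $\omega$ of these $\varphi$ is the \emph{angle} of $A$.\footnote{This
is the standard notion. In \cite{MS} the angle is introduced through the spectrum
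alone, but it is used together with the resolvent bound.}
\end{defi}

Equivalently, $A$ is sectorial if $(-\infty,0)\subseteq\rho(A)$ and
$M:=\sup_{s>0}\norm{(1+sA)^{-1}}$ is finite \cite[Proposition 2.1.1]{haase}. From
now on $A$ is a sectorial operator of angle $\omega$. It need not be injective,
and we assume a dense domain only in Section~\ref{sec:DtN}.

For $\theta\in(\omega,\pi)$ let $\Hz(S_\theta)$ consist of the holomorphic
functions $f$ on $S_\theta$ with
\begin{equation}\label{decay}
 \abs{f(\lambda)}\le C\min\{\abs\lambda^{\varepsilon},
 \abs\lambda^{-\varepsilon}\}\qquad(\lambda\in S_\theta)
\end{equation}
for some $C,\varepsilon>0$. Let $\gamma$ be the positively oriented boundary of
$S_\varphi$, where $\omega<\varphi<\theta$. For such $f$ one sets
\begin{equation}\label{cauchy}
 f(A):=\frac1{2\pi i}\int_\gamma f(\lambda)(\lambda-A)^{-1}\,\dd\lambda,
 \qquad\text{so that}\qquad
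 \norm{f(A)}\le C\int_\gamma\abs{f(\lambda)}\,
 \frac{\abs{\dd\lambda}}{\abs\lambda}
\end{equation}
with $C$ independent of $f$. We use two standard facts, see
\cite[Sections 2.3 and 3.1]{haase}.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} The map $f\mapsto f(A)$ extends to a unital algebra homomorphism
 from
 \[
  \E(S_\theta):=\Hz(S_\theta)+\operatorname{span}\{1,(1+\lambda)^{-1}\}
 \]
 to $L(X)$, which sends $(1+s\lambda)^{-1}$ to $(1+sA)^{-1}$ for each $s>0$. The
 operator $f(A)$ does not depend on the choice of $\theta$ and $\varphi$.
\item\label{F2} For $\Re\beta>0$ the power $A^\beta$ is a closed operator, equal
 to the usual power if $\beta\in\N$. If $f$ and $\lambda^\beta f$ belong to
 $\E(S_\theta)$, then
 $f(A)A^\beta\subseteq A^\beta f(A)=(\lambda^\beta f)(A)$.
\end{enumerate}

\section{Two holomorphic functions}\label{sec:functions}

\begin{defi}
For $0<\Re\beta<1$ define the holomorphic function
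\[
 k_\beta(z):=\frac{(z/2)^\beta}{\Gamma(\beta)}
 \int_0^\infty\e^{-\frac z2\left(r+\frac1r\right)}r^{\beta-1}\,\dd r
 \qquad(z\in S_{\pi/2}).
\]
\end{defi}

In terms of the modified Bessel function,
$k_\beta(z)=2^{1-\beta}z^\beta K_\beta(z)/\Gamma(\beta)$. The properties in the
next lemma are classical, and we read them off from the integral.

\begin{lemma}\label{lemma:k}
Let $b:=\Re\beta\in(0,1)$, and let $c_\beta$ be defined as in \eqref{limit}.
\begin{enumerate}[label=(\alph*)]
\item For $t>0$ we have
 $\displaystyle k_\beta(t)=\frac1{\Gamma(\beta)}
 \int_0^\infty\e^{-s-t^2/(4s)}s^{\beta-1}\,\dd s$.
\item For $z\in S_{\pi/2}$ we have
 $k_\beta'(z)=-c_\beta z^{2\beta-1}k_{1-\beta}(z)$.
\item For each $\psi\in(0,\pi/2)$ there are $C,\kappa>0$ such that
 \[
  \abs{k_\beta(z)}\le C\e^{-\kappa\abs z}\quad\text{and}\quad
  \abs{k_\beta(z)-1}\le C\abs z^{2b}\qquad(z\in S_\psi).
 \]
\end{enumerate}
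\end{lemma}

\begin{proof}
(a) Substitute $s=tr/2$.

(b) Differentiating (a) and substituting $s=t^2/(4r)$ gives
\[
 k_\beta'(t)=-\frac{t}{2\Gamma(\beta)}
 \int_0^\infty\e^{-s-t^2/(4s)}s^{\beta-2}\,\dd s
 =-\frac{(t/2)^{2\beta-1}}{\Gamma(\beta)}
 \int_0^\infty\e^{-r-t^2/(4r)}r^{-\beta}\,\dd r .
\]
By (a) for $1-\beta$, this is the claim for $z=t>0$. It extends to $S_{\pi/2}$ by
the identity theorem.

(c) Put $\xi:=\Re z\ge\abs z\cos\psi$. Since $r+1/r\ge1+r/2$,
\[
 \abs{k_\beta(z)}\le C\xi^b\e^{-\xi/2}
 \int_0^\infty\e^{-\xi r/4}r^{b-1}\,\dd r=C\,4^b\,\Gamma(b)\,\e^{-\xi/2}.
\]
This is the first estimate. Applied to $k_{1-\beta}$, it yields
$\abs{k_\beta'(z)}\le C\abs z^{2b-1}$ on $S_\psi$ by (b). Moreover
$k_\beta(t)\to1$ as $t\to0+$, by (a). The second estimate follows on integrating
$k_\beta'$ along the real axis from $0$ to $\abs z$ and then along the circular
arc to $z$.
\end{proof}

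For the rest of the paper we fix $\alpha\in\C$ with $a:=\Re\alpha\in(0,1)$.

\begin{defi}
For $z,\lambda\in S_\pi$ with $\abs{\arg z}+\frac12\abs{\arg\lambda}<\frac\pi2$
let
\[
 p_z(\lambda):=k_\alpha(z\sqrt\lambda),\qquad
 q_z(\lambda):=k_{1-\alpha}(z\sqrt\lambda).
\]
\end{defi}

As $c_\alpha c_{1-\alpha}=1$, Lemma~\ref{lemma:k}(b) says that
\begin{equation}\label{system}
 \partial_zp_z(\lambda)=-z^{2\alpha-1}c_\alpha\lambda^\alpha q_z(\lambda),
 \qquad
 \partial_z\bigl(c_\alpha\lambda^\alpha q_z(\lambda)\bigr)
 =-z^{1-2\alpha}\lambda\,p_z(\lambda).
\end{equation}
This is the scalar case of the equation in \eqref{ODE}, written as a first order
system.

\section{Existence of a bounded solution}\label{sec:existence}

We use the same notion of solution as \cite{MS}.

\begin{defi}
A \emph{solution} of \eqref{ODE} is a bounded continuous function
$u\colon[0,\infty)\to X$ with $u(0)=x$ which takes values in $\D(A)$ for $t>0$,
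has $Au\in L^1_{\mathrm{loc}}((0,\infty);X)$, and satisfies the differential
equation in the sense of $X$-valued distributions on $(0,\infty)$.
\end{defi}

Multiplication by $t^{1-2\alpha}$ brings the equation into the equivalent form
\begin{equation}\label{divergence}
 (t^{1-2\alpha}u')'=t^{1-2\alpha}Au .
\end{equation}

\begin{lemma}\label{lemma:UQ}
Let $0<\delta<(\pi-\omega)/2$ and $\omega<\theta<\pi-2\delta$. For
$z\in S_\delta$ the functions $p_z$ and $q_z$ belong to $\E(S_\theta)$. The
operators
\[
 U(z):=p_z(A),\qquad Q(z):=q_z(A)
\]
are uniformly bounded for $z\in S_\delta$. If $x\in\overline{\D(A)}$, then
$U(z)x\to x$ and $Q(z)x\to x$ as $z\to0$ in $S_\delta$.
\end{lemma}

\begin{proof}
Let $(f_z,b)$ stand for $(p_z,a)$ or $(q_z,1-a)$. For $z\in S_\delta$ and
$\lambda\in S_\theta$ put $s:=\abs z^2\abs\lambda$. Lemma~\ref{lemma:k}(c) with
$\psi=\delta+\theta/2$ gives
\begin{equation}\label{fz}
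 \abs{f_z(\lambda)}\le C\e^{-\kappa\sqrt s},\qquad
 \abs{f_z(\lambda)-1}\le Cs^b .
\end{equation}
Since $\bigl\lvert1+\abs z^2\lambda\bigr\rvert\ge(1+s)\cos(\theta/2)$, it follows
that
\[
 \Bigl\lvert f_z(\lambda)-\frac1{1+\abs z^2\lambda}\Bigr\rvert
 \le C\min\{s^b,s^{-1}\}.
\]
Hence $f_z\in\E(S_\theta)$. The measure $\abs{\dd\lambda}/\abs\lambda$ is
invariant under scaling, so \eqref{cauchy} and \ref{F1} yield
\[
 \norm{f_z(A)}\le M+C\int_0^\infty\min\{s^b,s^{-1}\}\,\frac{\dd s}{s},
\]
a bound independent of $z$. Next, apply \eqref{cauchy} to
$(f_z-1)/(1+\lambda)\in\Hz(S_\theta)$. By \eqref{fz},
\[
 \norm{(f_z(A)-1)(1+A)^{-1}}
 \le C\abs z^{2b}\int_0^\infty\frac{r^{b-1}}{1+r}\,\dd r\to0\qquad(z\to0).
\]
Thus $f_z(A)x\to x$ for $x\in\D(A)$, and the uniform bound extends this to
$x\in\overline{\D(A)}$.
\end{proof}

Since $\delta$ was arbitrary, $U$ and $Q$ are defined on all of
$S_{(\pi-\omega)/2}$. In the notation of \cite[Lemma 4.6]{MS}, $U(z)$ is the
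operator $u_z(\sqrt A)$.

\begin{prop}\label{prop:ODE}
The functions $A^nU$ $(n\in\N_0)$ and $A^\alpha Q$ are holomorphic from
$S_{(\pi-\omega)/2}$ to $L(X)$, and
\begin{equation}\label{operatorsystem}
 -z^{1-2\alpha}U'(z)=c_\alpha A^\alpha Q(z),\qquad
 \bigl(z^{1-2\alpha}U'(z)\bigr)'=z^{1-2\alpha}AU(z).
\end{equation}
\end{prop}

\begin{proof}
Take $\delta$ and $\theta$ as in Lemma~\ref{lemma:UQ}. Each of the functions
\[
 p_z-(1+\lambda)^{-1},\qquad\lambda^np_z\quad(n\ge1),\qquad\lambda^\alpha q_z
\]
is holomorphic in $z$. By \eqref{fz} it satisfies \eqref{decay}, uniformly for
$z$ in compact subsets of $S_\delta$. Its Cauchy integral \eqref{cauchy} is
therefore holomorphic in $z$ and may be differentiated under the integral sign.
By \ref{F1} and \ref{F2} these integrals are $U(z)-(1+A)^{-1}$, $A^nU(z)$ and
$A^\alpha Q(z)$. Now \eqref{operatorsystem} follows from \eqref{system}.
\end{proof}

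\begin{thm}\label{thm:existence}
Let $x\in\overline{\D(A)}$. Then $u(0):=x$, $u(t):=U(t)x$ defines a solution of
\eqref{ODE}. It extends holomorphically to $S_{(\pi-\omega)/2}$, with values in
$\D(A^n)$ for every $n$, and satisfies the equation there. On each $S_\delta$
with $0<\delta<(\pi-\omega)/2$ the extension is bounded and tends to $x$ as
$z\to0$.
\end{thm}

\begin{proof}
The second identity in \eqref{operatorsystem} is \eqref{divergence}. The
regularity is contained in Proposition~\ref{prop:ODE}, and the behaviour on
$S_\delta$ in Lemma~\ref{lemma:UQ}.
\end{proof}

The condition on $x$ is necessary, because a solution is continuous at $0$ and
has values in $\D(A)$ for $t>0$.

\section{Uniqueness of the bounded solution}\label{sec:uniqueness}

We need the uniqueness theorem for the Laplace transform
\cite[Theorem 1.7.3]{ABHN}: if $g\colon(0,\infty)\to X$ is continuous and
$\int_0^\infty\e^{-\mu s}g(s)\,\dd s$ converges absolutely and equals $0$ for all
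$\mu>0$, then $g=0$.

\begin{lemma}\label{lemma:transform}
Let $v\colon[0,\infty)\to X$ be bounded and continuous, and put
\[
 \widehat v(\lambda):=\int_0^\infty t^{1-2\alpha}p_t(\lambda)v(t)\,\dd t
 \qquad(\lambda\in S_\pi).
\]
\begin{enumerate}[label=(\alph*)]
\item The function $\widehat v$ is holomorphic. For each $\theta\in(0,\pi)$ there
 is $C$ such that $\norm{\lambda\widehat v(\lambda)}\le C\abs\lambda^a$ on
 $S_\theta$.
\item If $\widehat v(\lambda)=0$ for all $\lambda>0$, then $v=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By Lemma~\ref{lemma:k}(c), for $\lambda\in S_\theta$ the integrand has norm
at most $Ct^{1-2a}\e^{-\kappa t\sqrt{\abs\lambda}}$. This gives holomorphy, and
the integral of the majorant is a constant multiple of $\abs\lambda^{a-1}$.

(b) The transform is a composition of two Laplace transforms. Indeed, for
$\lambda>0$ the substitution $s=\lambda r$ in Lemma~\ref{lemma:k}(a) gives
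\[
 p_t(\lambda)=\frac{\lambda^\alpha}{\Gamma(\alpha)}
 \int_0^\infty\e^{-\lambda r-t^2/(4r)}r^{\alpha-1}\,\dd r .
\]
Since $r^{a-1}\int_0^\infty\e^{-t^2/(4r)}t^{1-2a}\,\dd t$ is finite and
independent of $r$, Fubini's theorem applies. With $s=t^2$ we obtain
\[
 \widehat v(\lambda)=\frac{\lambda^\alpha}{2\Gamma(\alpha)}
 \int_0^\infty\e^{-\lambda r}h(r)\,\dd r,\qquad
 h(r):=r^{\alpha-1}\int_0^\infty\e^{-s/(4r)}s^{-\alpha}v(\sqrt s)\,\dd s,
\]
where $h$ is bounded and continuous. The uniqueness theorem gives first $h=0$ and
then $v=0$.
\end{proof}

\begin{thm}\label{thm:uniqueness}
For every $x\in X$, problem \eqref{ODE} has at most one solution.
\end{thm}

\begin{proof}
By linearity it suffices to show that a solution $u$ with $u(0)=0$ vanishes. Put
$v:=(1+A)^{-1}u$. Then $v(0)=0$, the functions $v$ and $Av=u-v$ are bounded and
continuous on $[0,\infty)$, and $v$ satisfies \eqref{divergence} in the sense of
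distributions. The right-hand side $t^{1-2\alpha}Av$ is continuous for $t>0$ and
integrable near $0$. Hence $v\in C^2((0,\infty);X)$, and there is $y\in X$ such
that
\[
 w(t):=t^{1-2\alpha}v'(t)=y+\int_0^ts^{1-2\alpha}Av(s)\,\dd s\qquad(t>0).
\]
In particular, $w$ grows at most polynomially.

Fix $\lambda\in S_\pi$. By \eqref{system} and the equations $v'=t^{2\alpha-1}w$
and $w'=t^{1-2\alpha}Av$,
\[
 \frac{\dd}{\dd t}\Bigl(p_t(\lambda)w(t)
 +c_\alpha\lambda^\alpha q_t(\lambda)v(t)\Bigr)
 =t^{1-2\alpha}p_t(\lambda)(A-\lambda)v(t).
\]
By Lemma~\ref{lemma:k}(c), the expression in parentheses tends to $y$ as
$t\to0+$ and to $0$ as $t\to\infty$, and the right-hand side is integrable. We
integrate over $(0,\infty)$. As $A$ is closed, we find
$\widehat v(\lambda)\in\D(A)$ and
\begin{equation}\label{key}
 (\lambda-A)\widehat v(\lambda)=y\qquad(\lambda\in S_\pi).
\end{equation}

Choose $\omega<\varphi<\theta<\pi$ and set
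\[
 F(\lambda):=
 \begin{cases}
  \lambda\widehat v(\lambda),&\lambda\in S_\theta,\\
  \lambda(\lambda-A)^{-1}y,&\lambda\in\C\setminus\overline{S_\varphi}.
 \end{cases}
\]
The two open sets cover $\C\setminus\{0\}$, and by \eqref{key} the two
definitions agree on their intersection. So $F$ is holomorphic on
$\C\setminus\{0\}$. By Lemma~\ref{lemma:transform}(a) and \eqref{resolvent},
\[
 \norm{F(\lambda)}\le C(1+\abs\lambda^a).
\]
The singularity at $0$ is thus removable, and since $a<1$, Liouville's theorem
shows that $F$ is constant. The constant is $0$, because
$\norm{F(\lambda)}\le C\lambda^a$ for $\lambda>0$. Now
Lemma~\ref{lemma:transform}(b) gives $v=0$, and so $u=(1+A)v=0$.
\end{proof}

\section{The Dirichlet-to-Neumann operator}\label{sec:DtN}

In this section $A$ is densely defined. By Theorems~\ref{thm:existence}
and~\ref{thm:uniqueness}, for each $x\in X$ the only solution of \eqref{ODE} is
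$u=U(\cdot)x$.

\begin{defi}
The \emph{Dirichlet-to-Neumann operator} is given by
\[
 T_\alpha x:=-\lim_{t\to0+}t^{1-2\alpha}u'(t),
\]
where $u$ is the solution of \eqref{ODE}. Its domain consists of all $x\in X$ for
which the limit exists in $X$.
\end{defi}

\begin{thm}\label{thm:DtN}
We have $T_\alpha=c_\alpha A^\alpha$, with equality of domains. For
$x\in\D(A^\alpha)$ the limit may be taken in any sector $S_\delta$ with
$0<\delta<(\pi-\omega)/2$.
\end{thm}

\begin{proof}
By \eqref{operatorsystem} we have $-z^{1-2\alpha}u'(z)=c_\alpha A^\alpha Q(z)x$
for every $x\in X$. If $x\in\D(A^\alpha)$, this equals $c_\alpha Q(z)A^\alpha x$
by \ref{F2}, and tends to $c_\alpha A^\alpha x$ as $z\to0$ in $S_\delta$ by
Lemma~\ref{lemma:UQ}. Conversely, let $x\in\D(T_\alpha)$. Then $Q(t)x\to x$ and
$A^\alpha Q(t)x\to c_\alpha^{-1}T_\alpha x$ as $t\to0+$. Since $A^\alpha$ is
closed, $x\in\D(A^\alpha)$.
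\end{proof}

\section{Example and outlook}

\begin{example}
For $\alpha=1/2$ we have $c_\alpha=1$, and Lemma~\ref{lemma:k} gives
$k_{1/2}(z)=\e^{-z}$. So $U(z)=Q(z)=\e^{-z\sqrt A}$, and Theorem~\ref{thm:DtN}
states that this semigroup has generator $-\sqrt A$. Here $\widehat v(\lambda)$
is the Laplace transform of $v$ at $\sqrt\lambda$, and \eqref{key} is the usual
rule for transforming a second derivative.
\end{example}

\begin{remark}
Theorem~\ref{thm:uniqueness} remains true if boundedness of solutions is weakened
to $\norm{u(t)}=o(t^{2a})$ as $t\to\infty$. In that case, for each
$\varepsilon>0$ there is $C_\varepsilon$ with
$\norm{v(t)}\le C_\varepsilon+\varepsilon t^{2a}$. The estimate in
Lemma~\ref{lemma:transform}(a) becomes
\[
 \norm{\lambda\widehat v(\lambda)}\le C(C_\varepsilon\abs\lambda^a+\varepsilon)
 \qquad(\lambda\in S_\theta)
\]
with $C$ independent of $\varepsilon$. As before, $F$ is constant and tends to
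$0$ as $\lambda\to0+$. The functions $Av$, $w$ and $h$ are polynomially bounded,
which is all that the remaining steps require. One cannot replace $o$ by $O$: if
$Ax_0=0$, then $u(t)=t^{2\alpha}x_0$ satisfies the equation and $u(0)=0$.
\end{remark}

We have not addressed the converse question raised at the end of \cite{MS}, which
asks what unique solvability of \eqref{ODE} implies about a closed operator $A$.
Results in that direction can be found in \cite{MS2}.

\end{document}
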